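\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\oG}{\overline{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Modular symbols and the Ferrero--Washington theorem over $\F_q(t)$}
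\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the values of a modular symbol over $\F_q(t)$ at the cusps $\eta a/\varpi^n$, where $\varpi$ is a prime and $\eta$ runs through the Teichm\"uller units modulo constants. We show that for infinitely many $n$ these values are independent: as $a$ varies, they take every combination of values allowed by the periods of the symbol. This holds for every prime $\varpi$, every level, and every finite group of coefficients, abelian or not. We give two applications to elliptic curves with split multiplicative reduction at infinity, valid on each branch of the real Carlitz cyclotomic tower: the vanishing of the analytic $\mu$-invariant at every ordinary prime, and the nonvanishing of infinitely many twisted central values modulo any prime different from the characteristic. The corresponding statements over $\Q$ remain open.
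\end{abstract}
\maketitle

\section{Introduction}

Let $A=\F_q[t]$, let $F$ be its field of fractions, and let $\Gamma$ be a congruence subgroup of $\SL_2(A)$. A modular symbol for $\Gamma$ is a $\Gamma$-invariant function $\varphi$ on pairs of points of $\PP^1(F)$, with values in a group, such that
\[
\varphi(x,y)\,\varphi(y,z)=\varphi(x,z).
\]
Over $\Z$, the finitely many values of such a symbol on unimodular pairs make up the period polynomial studied by Pa\c{s}ol and Popa \cite{PP}. The values at cusps with large denominator, which carry the twisted $L$-values, are obtained from it by continued fractions. Our aim is to show that over $A$ there is no relation among the values that enter a branch of a cyclotomic $L$-function.

We first recall the problem over $\Q$. For a character $\psi$ of the group $\mu_{p-1}\subset\Z_p^\times$, the branch $\psi$ of the $p$-adic $L$-function of a weight two eigenform is built from the sums
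\begin{equation}\label{e_Q}
\sum_{\eta\in\mu_{p-1}/\pm1}\psi(\eta)\,\varphi\Big(\infty,\frac{\eta a}{p^n}\Big).
\end{equation}
The analytic form of Greenberg's conjecture $\mu=0$ \cite{Gr,St} is a statement about the nonvanishing of these sums modulo $p$. The same question modulo a prime $\ell\ne p$ governs the $\ell$-divisibility of twisted central values. For Dirichlet $L$-functions the two questions were settled by Ferrero and Washington \cite{FW} and by Washington \cite{Wa}, who showed that the terms belonging to different $\eta$ behave independently; an algebraic proof of the first result is due to Sinnott \cite{Si}.

For cusp forms this independence is not known. Kim and Sun \cite{KS} obtain nonvanishing on an unspecified branch, and Kwon \cite{Kw} has a similar result over imaginary quadratic fields. For a fixed elliptic curve and all large $p$, Geng and Zhai \cite{GZ} prove that $\mu=0$ when $\psi$ has order $1,2,3,4$ or $6$, by finding a nonzero difference of two sums \eqref{e_Q} that is too small to be divisible by $p$. By a related method Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} bound the mean of $\mu$ over each Galois orbit of branches by a constant less than one, again for large $p$. He and Yan \cite{HY} deduce $\mu=0$ at a given prime from an independence statement, joint cusp surjectivity, which they take as a hypothesis.

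Our main result, Theorem \ref{thm_main}, establishes this independence over $A$ at every prime $\varpi$. Let $\Delta$ be the group of roots of unity in the completion $A_\varpi$. If $\varphi$ is a symbol for $\Gamma_1(N)$ with values in a finite group, then for $a$ close to $1$ each value $\varphi(\infty,\eta a/\varpi^n)$ stays in one coset of the group of periods of $\varphi$. We prove that for infinitely many $n$ the map
\[
a\longmapsto\Big(\varphi\big(\infty,\eta a/\varpi^n\big)\Big)_{\eta\in\Delta/\F_q^\times}
\]
is onto the product of these cosets. There is no condition on $q$, $\varpi$ or $N$, and $\varphi$ need not be a Hecke eigensymbol. When $\varpi$ has degree one there is a single $\eta$, as for $p=3$ over $\Q$; in degree $d$ there are $(q^d-1)/(q-1)$ of them.

In Section \ref{sec_L} we apply the theorem to an elliptic curve over $F$ with split multiplicative reduction at infinity. We normalize its modular symbol by the periods on $\Gamma_1(N)$, as Stevens does over $\Q$ \cite{St}. On every branch, infinitely many twisted central values are then units at any given prime not dividing $q$ (Theorem \ref{thm_W}), and the $\mu$-invariant vanishes if the curve is ordinary at $\varpi$ (Theorem \ref{thm_mu}). Eisenstein primes are not excluded. For Stickelberger elements in the same tower, a Ferrero--Washington theorem was proved by Angl\`es, Bandini, Bars and Longhi \cite{ABBL}.

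The key step is a formula proved in Section \ref{sec_F}. When $n$ is a power of $q^d$, the cusp $\eta/\varpi^n$ is the $n$-th power of a fixed rational function, so its continued fraction has bounded length. We take $a=c_1c_2$, with $c_1,c_2$ primes modulo which the map $x\mapsto x^n$ agrees with two \emph{different} fixed powers of Frobenius. The values at all the cusps $\eta a/\varpi^n$ then become values of finitely many fixed $\GL_2(F)$-translates of $\varphi$ at the single cusp $c_2/c_1$, which we are free to choose. The independence of such translates is a statement of the type of Ihara's lemma, treated in Section \ref{sec_I}. The formula depends on the Frobenius endomorphism, and we prove nothing here about the sums \eqref{e_Q}.

The deep results used in the proof of the main theorem are the congruence subgroup property and the triviality of the metaplectic kernel for $\SL_2$. Both are stated at the beginning of Section \ref{sec_I}.

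\section{Modular symbols and their periods}\label{sec_M}

This section sets up notation and collects the elementary properties of periods. Modular symbols over $\F_q(t)$ were introduced by Teitelbaum \cite{Te}, and symbols with noncommutative values by Manin \cite{Ma}.

From now on $p$ is the characteristic of $\F_q$, and a prime of $A$ is a monic irreducible polynomial. We write $G=\SL_2(F)$ and
\[
u(x)=\sm1x01,\qquad v(x)=\sm10x1,\qquad \delta(y)=\sm y001 .
\]
For $0\ne N\in A$, the groups $\Gamma(N)\subset\Gamma_1(N)$ consist of the matrices in $\SL_2(A)$ congruent modulo $N$ to $\sm1001$ and to $\sm1*01$, respectively.

Let $H$ be a group. A \emph{modular symbol} for $\Gamma\subset G$ is a map $\varphi:\PP^1(F)^2\to H$ with $\varphi(x,y)\varphi(y,z)=\varphi(x,z)$ and $\varphi(\gamma x,\gamma y)=\varphi(x,y)$ for $\gamma\in\Gamma$. Setting $\per_\varphi(\gamma)=\varphi(\infty,\gamma\infty)$, we have
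\begin{equation}\label{e_per}
\varphi(\infty,\gamma x)=\per_\varphi(\gamma)\,\varphi(\infty,x)\qquad(\gamma\in\Gamma,\ x\in\PP^1(F)).
\end{equation}
Hence $\per_\varphi:\Gamma\to H$ is a homomorphism, and it is trivial on every element that fixes a cusp.

For $g\in\GL_2(F)$, the translate $(\varphi|g)(x,y)=\varphi(gx,gy)$ is a modular symbol for $g^{-1}\Gamma g$, and by \eqref{e_per}
\begin{equation}\label{e_conj}
\per_{\varphi|g}(\gamma)=\varphi(\infty,g\infty)^{-1}\,\per_\varphi(g\gamma g^{-1})\,\varphi(\infty,g\infty).
\end{equation}

Throughout the paper $\varphi$ is a modular symbol for $\Gamma_1(N)$, and
\[
\Lambda=\per_\varphi(\Gamma_1(N))
\]
is its \emph{group of periods}. This group does not shrink when the level is raised.

\begin{lemma}\label{l_gen}
Let $N'\ne0$ be a multiple of $N$.

$\mathrm{(a)}$ Let $R$ be $A/N'$, or the completion $A_\lambda$ at a prime $\lambda$. The group of matrices in $\SL_2(R)$ congruent to $\sm1*01$ modulo $N$ is generated by $u(R)$ and $v(NR)$.

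$\mathrm{(b)}$ We have $\per_\varphi(\Gamma(N'))=\Lambda$.
\end{lemma}
\begin{proof}
(a) Let $\sm abcd$ be in the group. Since $R$ is semilocal, after multiplying on the left by some $u(x)$ we may assume that $a$ is a unit. The matrix is then $v(c/a)\sm a00{a^{-1}}u(b/a)$. The same factorization applied to $u(1)v(a-1)$, whose upper left entry is also $a$, shows that the diagonal factor lies in the group generated by $u(R)$ and $v(NR)$.

(b) By (a), $\Gamma_1(N)$ is generated by $\Gamma(N')$, $u(A)$ and $v(NA)$. The last two groups fix the cusps $\infty$ and $0$.
\end{proof}

Fix a prime $\varpi$ of degree $d$, which may divide $N$. Let $U_j=1+\varpi^jA_\varpi$ and $j_0=\max(1,\ord_\varpi N)$. The function $\varphi(\infty,x)$ is invariant under translation by $A$, so $\varphi(\infty,a/\varpi^n)$ is defined for $a\in A_\varpi$.

\begin{lemma}\label{l_coset}
For $a\in A_\varpi^\times$, $b\in U_{j_0}$ and $n\ge j_0$ we have
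\[
\varphi(\infty,ab/\varpi^n)\in\Lambda\,\varphi(\infty,a/\varpi^n).
\]
\end{lemma}
\begin{proof}
Represent $a$ and $ab$ modulo $\varpi^n$ by $a_1,a_2\in A$. They are congruent modulo $\gcd(\varpi^n,N)$, so for some $x\in A$ the primitive vectors $u(x)\binom{a_1}{\varpi^n}$ and $\binom{a_2}{\varpi^n}$ are congruent modulo $N$. Such vectors are equivalent under $\Gamma(N)$, and we conclude by \eqref{e_per}.
\end{proof}

\section{Independence of translates}\label{sec_I}

Here $H$ is finite. We give two criteria for the periods of translates $\varphi|g$ to be independent. The method is not new: it goes back to Serre's argument in \cite{Th}, and the treatment of central extensions follows Deligne \cite{De}. We include the proofs, since we need arbitrary finite groups and primes dividing the level.

Let $\oG$ be $\SL_2$ of the adeles of $F$ away from $\infty$. For a prime $\lambda$ write $\oG=G_\lambda\times G^\lambda$, with $G_\lambda=\SL_2(F_\lambda)$. Let $\wG$ be the completion of $G$ for the topology defined by all finite index subgroups of $\SL_2(A)$. There is an exact sequence \cite[\S1]{Se}
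\[
1\longrightarrow C\longrightarrow\wG\overset{\pi}{\longrightarrow}\oG\longrightarrow1,
\]
in which the congruence kernel $C$ is profinite, and on which $\GL_2(F)$ acts by conjugation. If $V\subset\oG$ is an open subgroup, then $G\cap V$ is dense in $\pi^{-1}(V)$. The group $\oG$ acts on the set of normal subgroups of $C$.

We use the following known results.
\begin{enumerate}
\item[(CS)] Every finite index subgroup of $\SL_2(A[1/\lambda])$ contains a principal congruence subgroup (Serre \cite[Th\'eor\`eme 2]{Se}).
\item[(MK)] A topological central extension of $\oG$ by $\R/\Z$ that splits over $G$ is trivial (Moore \cite{Mo}; see the Main Theorem of \cite{PR}, which applies because the omitted place $\infty$ is nonarchimedean).
\item[(T)] A proper open subgroup of $G_\lambda$ is compact (Tits; see \cite{Pr}). It therefore fixes a vertex of the Bruhat--Tits tree.
\end{enumerate}

\begin{lemma}\label{l_ihara}
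An open normal subgroup $D$ of $C$ that is stable under $G_\lambda$ is equal to $C$.
\end{lemma}
\begin{proof}
Let $V$ denote a subgroup of the form $G_\lambda\times K$, with $K$ compact and open in $G^\lambda$. The group $G\cap V$ is commensurable with $\SL_2(A[1/\lambda])$. By (CS), each of its finite index subgroups contains $G\cap V'$ for a smaller group $V'$ of the same form, and the closure of $G\cap V'$ in $\wG$ contains $C$. Therefore
\begin{equation}\label{e_csp}
\text{every continuous finite quotient of $\pi^{-1}(V)$ kills $C$.}
\end{equation}

There is an open normal subgroup $W$ of the profinite completion of $\SL_2(A)$ with $W\cap C\subset D$. Then $[W,C]\subset D$, so some $\pi^{-1}(V)$ normalizes $D$ and acts continuously on $C/D$. By \eqref{e_csp}, $C/D$ is abelian. The group $G_\lambda$ has no nontrivial finite quotient, so it acts trivially on $C/D$. It remains to show that a continuous homomorphism $\theta:C\to\Z/\ell\Z$ invariant under $\wG_\lambda=\pi^{-1}(G_\lambda)$ is zero.

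Assume first that $\theta$ extends to a continuous homomorphism $\tilde\theta:\wG_\lambda\to\Z/\ell\Z$. The extension is unique, because $G_\lambda$ is perfect. As above, some $\pi^{-1}(V)$ fixes $\theta$, hence it also fixes $\tilde\theta$. The group $\pi^{-1}(V)/\ker\tilde\theta$ is an extension of $K$ by a finite group, so it is profinite, and $\theta=0$ by \eqref{e_csp}.

In general, let $g\in\pi^{-1}(G^\lambda)$. For $x\in\wG_\lambda$ the commutator $gxg^{-1}x^{-1}$ lies in $C$, and the invariance of $\theta$ shows that $x\mapsto\theta(gxg^{-1}x^{-1})$ is a continuous homomorphism on $\wG_\lambda$. By the previous paragraph it vanishes on $C$. Thus $\theta$ is invariant under all of $\wG$, and $\wG/\ker\theta$ is a central extension of $\oG$ that splits over $G$. By (MK), $\theta$ extends to a continuous homomorphism $\wG\to\R/\Z$. This is trivial on the dense perfect subgroup $G$, so $\theta=0$.
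\end{proof}

For $g\in\GL_2(F)$, the homomorphism $\per_{\varphi|g}$ extends continuously to the closure of $g^{-1}\Gamma_1(N)g$ in $\wG$, and this closure contains $C$. Let $C(g)$ be its kernel on $C$. The group $C$ is the intersection of the closures of the groups $\Gamma(N')$, so Lemma \ref{l_gen}(b) and \eqref{e_conj} give
\begin{equation}\label{e_index}
C(g)=g^{-1}C(1)g,\qquad [C:C(g)]=|\Lambda|.
\end{equation}
For a finite set $S\subset\GL_2(F)$, let $C(S)=C\cap\bigcap_{g\in S}C(g)$.

\begin{prop}\label{p_indep}
Let $\lambda$ be a prime, and let $g,g'\in\GL_2(F)$.

$\mathrm{(a)}$ Assume that $\lambda\nmid N$ and $g\notin F_\lambda^\times\GL_2(A_\lambda)$. If $S\subset\GL_2(A_\lambda)g$ and $S'\subset\GL_2(A_\lambda)$ are finite subsets of $\GL_2(F)$, then $C(S)C(S')=C$.

$\mathrm{(b)}$ Assume that $g'g^{-1}$ is conjugate to $\delta(z)$, with $|\ord_\lambda z|>2\,\ord_\lambda N$. Then $C(g)C(g')=C$.
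\end{prop}
\begin{proof}
Let $K_\lambda\subset G_\lambda$ be the group of Lemma \ref{l_gen}(a) for $R=A_\lambda$. Let $T$ be a finite set such that $\Gamma=\bigcap_{h\in T}h^{-1}\Gamma_1(N)h$ contains $u(MA)$ and $v(NMA)$, for some $M$ prime to $\lambda$. We claim that $K_\lambda$ stabilizes every normal subgroup $D$ of $C$ containing $C(T)$.

We may assume that $T$ is not empty. Let $W$ be the common kernel of the maps $\per_{\varphi|h}$, $h\in T$, on the closure of $\Gamma$ in $\wG$. Then $[W,C]\subset W\cap C=C(T)$, so $W$ normalizes $D$. The compact group $\pi(W)$ contains $u(MA)$ and $v(NMA)$, since these fix cusps. Hence it contains their closures, and in particular $u(A_\lambda)$ and $v(NA_\lambda)$. These generate $K_\lambda$, which proves the claim.

(a) Let $D=C(S)C(S')$. Here $K_\lambda=\SL_2(A_\lambda)$, and the claim applies to $T=S'$ and to $T=Sg^{-1}$. The stabilizer of $D$ in $G_\lambda$ therefore contains $K_\lambda$ and $g^{-1}K_\lambda g$. Each of these fixes exactly one vertex of the tree, and the two vertices are different. By (T) the stabilizer is $G_\lambda$, and Lemma \ref{l_ihara} applies.

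(b) By the claim for $T=\{1\}$, the stabilizer of $D=C(g)C(g')$ contains $g^{-1}K_\lambda g$ and $g'^{-1}K_\lambda g'$. Suppose that it fixes a vertex $x$. Then $K_\lambda$ fixes $gx$ and $g'x$, so both lie within distance $\ord_\lambda N$ of the standard vertex. This is impossible, because $g'g^{-1}$ moves every vertex by at least $|\ord_\lambda z|$. We conclude as in (a).
\end{proof}

\section{Frobenius and continued fractions}\label{sec_F}

We now express the values of $\varphi$ at the cusps $\eta a/\varpi^n$ through translates of $\varphi$, for suitable $a$ and $n$.

Let $\Delta\subset A_\varpi^\times$ be the group of $(q^d-1)$-th roots of unity, and let $\cR$ be a set of representatives for $\Delta/\F_q^\times$. Let $\sigma$ be the endomorphism $x\mapsto x^{q^d}$ of $F$, acting entrywise on matrices. For $\eta\in\cR$, let $a_\eta\in A$ be the polynomial of degree less than $d$ with $a_\eta\equiv\eta\pmod\varpi$. For $n=q^{dm}$ we have $\eta=\eta^n\equiv a_\eta^n\pmod{\varpi^n}$, that is,
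\begin{equation}\label{e_frob}
\frac{\eta}{\varpi^n}\equiv\sigma^m\Big(\frac{a_\eta}{\varpi}\Big)\pmod{A_\varpi}.
\end{equation}

The convergents of $a_\eta/\varpi$ form a path from $0$ to $a_\eta/\varpi$. Let $\cE_\eta$ be the ordered set of its edges, let $e_\eta$ be its last edge, and let $\cE$ be the disjoint union of the sets $\cE_\eta$. Each $e\in\cE$ goes from $g_e0$ to $g_e\infty$, for a matrix
\[
g_e=\begin{pmatrix}*&*\\ b_e&b'_e\end{pmatrix}\in\SL_2(A),\qquad 0\le\deg b'_e<\deg b_e\le d .
\]
We have $\deg b_e=d$ only when $e=e_\eta$ for some $\eta$. In that case we take the first column of $g_e$ to be $\binom{a_\eta}{\varpi}$, so that $a_\eta b'_e\equiv1\pmod\varpi$.

Applying $\delta(c)\sigma^m$ to the path and using \eqref{e_frob}, we get for $0\ne c\in A$ and $n=q^{dm}$
\begin{equation}\label{e_path}
\varphi\Big(\infty,\frac{\eta c}{\varpi^n}\Big)=\varphi(\infty,0)\prod_{e\in\cE_\eta}\varphi\big(\delta(c)\sigma^m(g_e)0,\ \delta(c)\sigma^m(g_e)\infty\big).
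\end{equation}

\subsection{The transfer formula}\label{ss_transfer}
Fix $j\ge j_0$ and $Q=q^{dm_1}$ with $m_1\ge1$. For $e\in\cE$ set
\[
h_e=\begin{pmatrix}b_e&b'_e\\ b_e^Q&b_e'^{\,Q}\end{pmatrix},\qquad D_e=\det h_e .
\]
We have $D_e\ne0$, since $b'_e/b_e$ is not constant. Let $N'\ne0$ be a common multiple of $\varpi^j$ and of all the $ND_e$. Since $A/N'$ is finite, there is an $m_0\ge1$ such that $\sigma^m=\sigma^{m_0}$ on $A/N'$ for all positive multiples $m$ of $m_0$. Define
\begin{equation}\label{e_k}
k_e=\sigma^{m_0}(g_e)\,h_e^{-1}\,\delta\big(b_e^{1-Q}\big),\qquad
k'_e=\sigma^{m_0}(g_e)\,h_e^{-1}\,\delta\big(b_e'^{\,1-Q}\big).
\end{equation}

\begin{prop}\label{p_transfer}
Let $c_1,c_2$ be primes congruent to $1$ modulo $N'$, and let $m\ge1$ satisfy
\begin{equation}\label{e_m}
m_0\mid m,\qquad \deg c_1\mid m,\qquad \deg c_2\mid m-m_1 .
\end{equation}
Then for $n=q^{dm}$ and every $\eta\in\cR$
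\[
\varphi\Big(\infty,\frac{\eta c_1c_2}{\varpi^n}\Big)=\varphi(\infty,0)\prod_{e\in\cE_\eta}
(\varphi|k'_e)\Big(\infty,\frac{c_2}{c_1}\Big)^{-1}(\varphi|k_e)\Big(\infty,\frac{c_2}{c_1}\Big).
\]
\end{prop}
\begin{proof}
We compute one factor of \eqref{e_path} for $c=c_1c_2$, omitting the subscript $e$. Let
\[
B=\delta(c)\sigma^m(g),\qquad \tau=\sm{c_2}00{c_1},\qquad X=\tau hB^{-1}=\tau h\,\sigma^m(g)^{-1}\delta(c)^{-1}.
\]
The first column of $h\,\sigma^m(g)^{-1}$ has entries
\[
b\,b'^{\,n}-b'b^n\quad\text{and}\quad b^Qb'^{\,n}-b'^{\,Q}b^n .
\]
By \eqref{e_m} we have $x^n\equiv x\pmod{c_1}$ and $x^n\equiv x^Q\pmod{c_2}$ for all $x\in A$. So the first entry is divisible by $c_1$ and the second by $c_2$. After multiplication by $\tau$ both are divisible by $c$, hence $X$ has entries in $A$. Its determinant is $D$.

Let $X_0=h\,\sigma^{m_0}(g)^{-1}$, which also has determinant $D$. Both $\tau$ and $\delta(c)$ are congruent to the identity modulo $N'$, so $X\equiv X_0\pmod{N'}$. Since $ND\mid N'$ and $DX^{-1}$ is integral,
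\[
\gamma=X^{-1}X_0=1+X^{-1}(X_0-X)\in\Gamma(N).
\]
Now $B=\gamma X_0^{-1}\tau h$. Moreover $h\infty=b^{1-Q}$ and $h0=b'^{\,1-Q}$, while $\tau$ acts as multiplication by $\rho=c_2/c_1$. Thus $B\infty=\gamma k\rho$ and $B0=\gamma k'\rho$. Since $k\infty=k'\infty$, we obtain
\[
\varphi(B0,B\infty)=\varphi(k'\rho,k'\infty)\,\varphi(k\infty,k\rho)=(\varphi|k')(\infty,\rho)^{-1}(\varphi|k)(\infty,\rho).\qedhere
\]
\end{proof}

\subsection{Primes attached to the last edges}
The next lemma supplies the primes at which we will apply Proposition \ref{p_indep}(a).

\begin{lemma}\label{l_private}
If $Q$ is large enough, then for each $\eta\in\cR$ there is a prime $\lambda_\eta$ that divides $D_{e_\eta}$, and divides neither $N\prod_{e\in\cE}b_eb'_e$ nor any $D_e$ with $e\ne e_\eta$.
\end{lemma}
\begin{proof}
We have $D_e=P_e(t,t^Q)$, where $P_e(X,Y)=b_e(X)b'_e(Y)-b'_e(X)b_e(Y)$. We first find an irreducible factor $f$ of $P_{e_\eta}$ in $\overline{\F}_q[X,Y]$ that divides no other $P_e$, and has $\partial_Xf\ne0$ and $\partial_Yf\ne0$.

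If $d=1$ there is only one edge, and we take $f=X-Y$. If $d\ge2$, let $\xi$ be a root of $\varpi$, and consider the point $(\xi,\xi^q)$. If $e$ is not a last edge, then $b_e$ and $b'_e$ are linearly independent over $\F_q$ and have degree less than $d$. Hence $b'_e(\xi)/b_e(\xi)\notin\F_q$, which means that $P_e(\xi,\xi^q)\ne0$. For $e=e_\eta$, the polynomial $P_e$ vanishes at this point, with gradient
\[
\big(w\,b'_e(\xi)^q,\ -w^q\,b'_e(\xi)\big),\qquad w=\frac{d\varpi}{dt}(\xi)\ne0 .
\]
Both coordinates are nonzero. Their ratio determines $b'_e(\xi)^{q-1}=a_\eta(\xi)^{1-q}$, and so it determines $\eta\in\cR$. The curves $P_{e_\eta}=0$ are thus smooth at $(\xi,\xi^q)$ with distinct tangents, and we take for $f$ the factor of $P_{e_\eta}$ that vanishes there.

The polynomial $f$ is coprime to $\partial_Xf$ and to every other $P_e$. So there is a nonzero $r\in\overline{\F}_q[X]$, independent of $Q$, that lies in the ideal $(f,\partial_Xf)$ and in all the ideals $(f,P_e)$ with $e\ne e_\eta$. For large $Q$ the polynomial $f(X,X^Q)$ has degree at least $Q$. Its derivative is $(\partial_Xf)(X,X^Q)$, because $p\mid Q$, so its greatest common divisor with its derivative divides $r$. It therefore has at least $Q-\deg r$ distinct roots. For large $Q$ one of them is not a root of $rN\prod b_eb'_e$, and we let $\lambda_\eta$ be its minimal polynomial over $\F_q$.
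\end{proof}

\section{Joint surjectivity}\label{sec_J}

We can now prove that Lemma \ref{l_coset} is the only constraint on the values of $\varphi$ at the cusps $\eta a/\varpi^n$.

\begin{theorem}\label{thm_main}
Let $\varphi$ be a modular symbol for $\Gamma_1(N)$ with values in a finite group, and let $\Lambda$ be its group of periods. Let $\varpi$ be a prime of degree $d$, and let $j\ge j_0$. For all $m$ in an infinite arithmetic progression, and $n=q^{dm}$, the map
\[
U_j\longrightarrow\prod_{\eta\in\cR}\Lambda\,\varphi(\infty,\eta/\varpi^n),\qquad
a\longmapsto\big(\varphi(\infty,\eta a/\varpi^n)\big)_{\eta\in\cR}
\]
is surjective.
\end{theorem}
\begin{proof}
By Lemma \ref{l_coset} it is enough to show that the map takes $|\Lambda|^{|\cR|}$ values. Choose $Q$ as in Lemma \ref{l_private}, with $Q-1>2\,\ord_\varpi N$, and then $N'$, $m_0$, $k_e$, $k'_e$ as in \S\ref{ss_transfer}. Write $\per_e$ and $\per'_e$ for the period homomorphisms of $\varphi|k_e$ and $\varphi|k'_e$.

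We first show that the periods $\per_{e_\eta}$ can be prescribed independently of all the others. Let $e=e_\eta$ and $\lambda=\lambda_\eta$. By \eqref{e_k},
\[
k'_ek_e^{-1}=\sigma^{m_0}(g_e)\,h_e^{-1}\delta(z)h_e\,\sigma^{m_0}(g_e)^{-1},\qquad
z=\Big(\frac{b_e}{b'_e}\Big)^{Q-1}=1-\frac{D_e}{b_eb_e'^{\,Q}} .
\]
The matrix $D_eh_e^{-1}$ is integral and $\lambda\nmid b_eb'_e$, so $k'_e\in\GL_2(A_\lambda)k_e$. The entries of $h_e$ are units at $\lambda$ and its determinant is not, so $k_e\notin F_\lambda^\times\GL_2(A_\lambda)$. The set $S'$ of all $k_{e'}$ and $k'_{e'}$ with $e'\ne e$ is contained in $\GL_2(A_\lambda)$. By Proposition \ref{p_indep}(a), the group $C(S')$ maps onto $C/(C(k_e)\cap C(k'_e))$.

Since $b_e=\varpi$ does not divide $b'_e$, we have $\ord_\varpi z=Q-1$. By Proposition \ref{p_indep}(b) at the prime $\varpi$, the last quotient is $C/C(k_e)\times C/C(k'_e)$. In view of \eqref{e_index}, $\per_{e_\eta}$ takes $|\Lambda|$ values on the subgroup of $C$ where all the other homomorphisms $\per_{e'}$, and all the $\per'_{e'}$, are trivial.

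Let $N''$ be a multiple of $N'$ such that all the symbols $\varphi|k_e$, $\varphi|k'_e$ are invariant under $\Gamma(N'')$. The closure of $\Gamma(N'')$ in $\wG$ contains $C$. Hence there is a set $\Sigma\subset\Gamma(N'')$ with $|\Lambda|^{|\cR|}$ elements, on which $(\per_{e_\eta})_{\eta\in\cR}$ is injective and the remaining period homomorphisms are trivial.

For $\gamma\in\Sigma$ write $\gamma\binom11=\binom{c_2}{c_1}$. Then $c_1,c_2$ are coprime and congruent to $1$ modulo $N''$. Multiplying $\gamma$ on the left by an element of $u(N''A)$ or of $v(N''A)$ changes none of its periods. It allows us to replace first $c_2$ by any element of its class modulo $N''c_1$, and then $c_1$ by any element of its class modulo $N''c_2$. An invertible residue class in $A$ contains primes of every sufficiently large degree \cite[Theorem 4.8]{Ro}. We may therefore assume that $c_1$ and $c_2$ are primes for every $\gamma\in\Sigma$, and that their $2|\Sigma|$ degrees are distinct prime numbers not dividing $m_0$.

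By the Chinese remainder theorem, the integers $m\ge j$ that satisfy \eqref{e_m} for all $\gamma\in\Sigma$ form an infinite arithmetic progression. For such $m$, Proposition \ref{p_transfer} and \eqref{e_per}, applied to the cusp $c_2/c_1=\gamma1$, give
\[
\varphi\big(\infty,\eta c_1c_2/\varpi^n\big)=\alpha_\eta\,\per_{e_\eta}(\gamma)\,\beta_\eta ,
\]
with $\alpha_\eta,\beta_\eta\in H$ independent of $\gamma\in\Sigma$. The elements $c_1c_2$ lie in $U_j$, and they have distinct images.
\end{proof}

\begin{remark}
The theorem can be read as a statement about the cusps of noncongruence subgroups. Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma_1(N)$ that contains the stabilizers of all cusps, and let $H=\Gamma_1(N)/\Gamma'$. There is then a $\Gamma_1(N)$-equivariant map $s:\PP^1(F)\to H$, and $\varphi(x,y)=s(x)^{-1}s(y)$ is a modular symbol with $\Lambda=H$. So the cusps $\eta a/\varpi^n$ of $\Gamma'$ can be prescribed simultaneously, in their respective fibres over the cusps of $\Gamma_1(N)$.
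\end{remark}

\subsection{An example}
The smallest case with more than one $\eta$ is $q=2$, $\varpi=t^2+t+1$. The table lists the bottom rows $(b_e,b'_e)$ along the three paths, and the factor $f$ found in the proof of Lemma \ref{l_private}.
\[
\begin{array}{c|c|c|c}
a_\eta&(b_e,b'_e)&f&f(t,t^4)\\ \hline
1&(\varpi,1)&X+Y+1&t^4+t+1\\
t&(t+1,1),\ (\varpi,t+1)&XY+X+Y&t\,(t^4+t^3+1)\\
t+1&(t,1),\ (\varpi,t)&XY+1&(t+1)(t^4+t^3+t^2+t+1)
\end{array}
\]
We have $P_e=(X+Y)f$ for the three last edges, and $P_e=X+Y$ for the other two. If $N$ has no prime factor of degree $4$ and $\varpi^2\nmid N$, we can take $Q=4$. The primes $\lambda_\eta$ are then the three irreducible quartics over $\F_2$.

\section{Twisted $L$-values of elliptic curves}\label{sec_L}

Let $E/F$ be an elliptic curve of conductor $N\infty$, with split multiplicative reduction at $\infty$. To $E$ corresponds a nonzero $\Z$-valued cuspidal harmonic cochain on the tree at $\infty$, which is a Hecke eigenform for $\Gamma_0(N)\subset\GL_2(A)$ \cite{GR}. Summing it along the geodesic between two cusps gives a $\Z$-valued modular symbol $\varphi_E$ \cite{Te}. Its periods on $\Gamma_1(N)$ form a group $\omega\Z$, and $\omega\ne0$ by the positivity of the Petersson product. We set
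\[
[x]=\omega^{-1}\varphi_E(\infty,x).
\]
This function is unchanged when $x$ is multiplied by an element of $\F_q^\times$. Let $a_\varpi(E)$ be the Hecke eigenvalue at $\varpi$, and let $\epsilon$ be $1$ if $\varpi\nmid N$ and $0$ otherwise. Then
\begin{equation}\label{e_hecke}
a_\varpi(E)[x]=\sum_{b\bmod\varpi}\Big[\frac{x+b}{\varpi}\Big]+\epsilon[\varpi x].
\end{equation}

The Galois group of the real Carlitz cyclotomic tower at $\varpi$ is
\[
A_\varpi^\times/\F_q^\times=\Delta/\F_q^\times\times U_1 .
\]
A \emph{branch} is a character $\psi$ of the first factor. The analogue of \eqref{e_Q} is
\[
S_n(a)=\sum_{\eta\in\cR}\psi(\eta)\Big[\frac{\eta a}{\varpi^n}\Big],\qquad a\in U_1 .
\]
By Lemma \ref{l_coset},
\begin{equation}\label{e_int}
S_n(ab)-S_n(a)\in\Z[\psi]\qquad(b\in U_{j_0},\ n\ge j_0).
\end{equation}

\begin{lemma}\label{l_unit}
For every prime number $\ell$ and every $j\ge j_0$, there are $n>j$ and $a\in U_j$ such that $S_n(a)-S_n(1)$ is congruent to a root of unity modulo $\ell\Z[\psi]$.
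\end{lemma}
\begin{proof}
Apply Theorem \ref{thm_main} to $\varphi_E$ modulo $\ell\omega$. We get $n$ and $a$ such that the integer $[\eta a/\varpi^n]-[\eta/\varpi^n]$ is congruent to $1$ modulo $\ell$ for one $\eta\in\cR$, and to $0$ for the others.
\end{proof}

\subsection{Nonvanishing modulo $\ell$}
Let $\chi$ be a character of $U_1$ of conductor $\varpi^c$, with $c>j_0$. For $n\ge c$ put
\[
\theta_n(\chi)=\sum_{a\in U_1/U_n}\chi(a)S_n(a),\qquad \Lalg(E,\psi\chi)=\theta_c(\chi).
\]
By Birch's formula over $F$ \cite{Ta}, $\Lalg(E,\psi\chi)$ is the product of $L(E,\overline{\psi\chi},1)$, a Gauss sum, and a nonzero constant independent of the character. It is an algebraic integer by \eqref{e_int}, since $\chi$ sums to zero on each coset of $U_{c-1}$.

\begin{theorem}\label{thm_W}
Let $\mathfrak l$ be a prime of $\overline\Q$ above a prime number $\ell\ne p$. For every prime $\varpi$ and every branch $\psi$, there are infinitely many characters $\chi$ of $U_1$ such that $\Lalg(E,\psi\chi)$ is a unit at $\mathfrak l$.
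\end{theorem}
\begin{proof}
Summing \eqref{e_hecke} against $\psi\chi$ gives $\theta_{c+1}(\chi)=a_\varpi(E)\theta_c(\chi)$, and
\[
\theta_{n+1}(\chi)=a_\varpi(E)\theta_n(\chi)-\epsilon q^d\theta_{n-1}(\chi)\qquad(n>c).
\]
So each $\theta_n(\chi)$ is an integer multiple of $\Lalg(E,\psi\chi)$. Given $j\ge j_0$, take $n$ and $a$ as in Lemma \ref{l_unit}. Fourier inversion on $U_1/U_n$ gives
\[
[U_1:U_n]\,\big(S_n(a)-S_n(1)\big)=\sum_\chi\big(\chi(a)^{-1}-1\big)\,\theta_n(\chi),
\]
where only characters with $c>j$ contribute. The index is a power of $p$, so the left side is a unit at $\mathfrak l$. Hence $\Lalg(E,\psi\chi)$ is a unit for some $\chi$ with $c>j$, and $j$ was arbitrary.
\end{proof}

\begin{remark}
Washington's theorem \cite{Wa} concerns all but finitely many characters of a $\Z_p$-extension. Here $U_1$ has infinite rank over $\Z_p$, and we do not claim that the exceptions are finite in number.
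\end{remark}

\subsection{The $\mu$-invariant}
Assume now that $E$ is ordinary at $\varpi$, in the sense that $p\nmid a_\varpi(E)$. Let $\alpha\in\Z_p^\times$ be the unit root of $X^2-a_\varpi(E)X+\epsilon q^d$, and let $\mathcal O=\Z_p[\psi]$, an unramified extension of $\Z_p$. By \eqref{e_hecke}, the formula
\[
\cL_\psi(aU_n)=\alpha^{-n}\big(S_n(a)-\epsilon\alpha^{-1}S_{n-1}(a)\big)
\]
defines a bounded measure on $U_1$. This is the branch $\psi$ of the $p$-adic $L$-function of $E$.

\begin{theorem}\label{thm_mu}
For every prime $\varpi$ at which $E$ is ordinary and every branch $\psi$, the measure $\cL_\psi$ belongs to $\mathcal O[[U_1]]$ and is not divisible by $p$. That is, $\mu(\cL_\psi)=0$.
\end{theorem}
\begin{proof}
Let $n\ge j_0$ and $k\ge1$. By \eqref{e_int}, the $q^{dk}$ cosets of $U_{n+k}$ contained in $aU_n$ have measures that are congruent modulo $\mathcal O$. Therefore
\[
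\cL_\psi(aU_n)\equiv q^{dk}\cL_\psi(aU_{n+k})\pmod{\mathcal O}.
\]
Letting $k\to\infty$ shows that $\cL_\psi$ is integral.

Suppose that $p$ divides $\cL_\psi$. For $a\in U_{j_0}$, the differences $s_n=S_n(a)-S_n(1)$ then satisfy $s_n\equiv\epsilon\alpha^{-1}s_{n-1}\pmod{p\mathcal O}$ for $n>j_0$, and $s_{j_0}=0$. So $p$ divides every $s_n$ with $n\ge j_0$, which contradicts Lemma \ref{l_unit} for $\ell=p$.
\end{proof}

\begin{thebibliography}{ABBL}

\bibitem[ABBL]{ABBL} B. Angl\`es, A. Bandini, F. Bars, I. Longhi, \emph{Iwasawa main conjecture for the Carlitz cyclotomic extension and applications}, Math. Ann. 376 (2020).

\bibitem[De]{De} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris 287 (1978).

\bibitem[FW]{FW} B. Ferrero, L. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979).

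\bibitem[GR]{GR} E.-U. Gekeler, M. Reversat, \emph{Jacobians of Drinfeld modular curves}, J. Reine Angew. Math. 476 (1996).

\bibitem[GZ]{GZ} H. Geng, S. Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem[Gr]{Gr} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, in Lecture Notes in Math. 1716, Springer, 1999.

\bibitem[HY]{HY} He, Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

\bibitem[KS]{KS} M. Kim, H.-S. Sun, \emph{Modular symbols and modular $L$-values with cyclotomic twists}, preprint.

\bibitem[Kw]{Kw} J. Kwon, \emph{Automorphic symbols and automorphic $L$-values of $\GL(2)$ over imaginary quadratic fields}, arXiv:2610.11210.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Iterated integrals of modular forms and noncommutative modular symbols}, in Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[Mo]{Mo} C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).

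\bibitem[PP]{PP} V. Pa\c{s}ol, A. A. Popa, \emph{Modular forms and period polynomials}, Proc. London Math. Soc. 107 (2013).

\bibitem[PT]{PT} V. Pa\c{s}ol, G. C. \c{T}urca\c{s}, \emph{Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture}, arXiv:2612.43980.

\bibitem[Pr]{Pr} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982).

\bibitem[PR]{PR} G. Prasad, A. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).

\bibitem[Ro]{Ro} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Math. 210, Springer, 2002.

\bibitem[Se]{Se} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970).

\bibitem[Si]{Si} W. Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. 75 (1984).

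\bibitem[St]{St} G. Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. 98 (1989).

\bibitem[Ta]{Ta} K.-S. Tan, \emph{Modular elements over function fields}, J. Number Theory 45 (1993).

\bibitem[Te]{Te} J. Teitelbaum, \emph{Modular symbols for $\F_q(T)$}, Duke Math. J. 68 (1992).

\bibitem[Th]{Th} J. G. Thompson, \emph{Hecke operators and noncongruence subgroups} (with a letter from J.-P. Serre), in Group theory (Singapore, 1987), de Gruyter, 1989.

\bibitem[Wa]{Wa} L. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. 49 (1978).

\end{thebibliography}

\end{document}
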